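\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{example}[lemma]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\M}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[The prime spectrum of a Leavitt path algebra]{A short proof of the prime spectrum correspondence for Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S88; Secondary 16D25, 16D60, 16N60}
\keywords{Leavitt path algebra, prime ideal, maximal tail, primitive ring}

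\begin{abstract}
Aranda Pino, Pardo and Siles Molina parametrized the prime ideals of the Leavitt path algebra of a row-finite graph by maximal tails and prime ideals of $K[x,x^{-1}]$. We give a short proof of their theorem, and of their characterization of primitive Leavitt path algebras, directly from the defining relations.
\end{abstract}

\maketitle

\section*{Introduction}

Leavitt path algebras were defined in \cite{AA} and \cite{AMP} as algebraic counterparts of graph C*-algebras, and much of their theory consists in reading properties of the algebra $L_K(E)$ from the graph $E$. For prime ideals this was achieved by Aranda Pino, Pardo and Siles Molina, in parallel with the work of Hong and Szyma\'nski \cite{HS} on C*-algebras. For a countable row-finite graph $E$ and any field $K$, they obtained in \cite[Theorem 3.8]{APS} a bijection
$$\M(E)\sqcup\big(\M_\tau(E)\times \Spec(K[x,x^{-1}])^*\big)\longleftrightarrow \Spec(L_K(E)).$$
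Here $\M(E)$ is the set of maximal tails, $\M_\tau(E)$ consists of those containing a cycle with no exit in the tail, and the asterisk removes the zero ideal. They also described the graphs for which $L_K(E)$ is primitive \cite[Theorem 4.6]{APS}. The purpose of this note is to prove both results using nothing beyond the defining relations and elementary ring theory.

The earlier proofs rest on a good deal of structure theory. The original one uses the classification of graded ideals, passes to a quotient graph and then to a second auxiliary graph, and identifies an ideal with a matrix ring over $K[x,x^{-1}]$. Rangaswamy \cite{R1}, who extended the theorem to arbitrary graphs, replaces the matrix ring by a corner. His argument takes as input the generator theorem of \cite{ABCR}, Tomforde's theorems on graded ideals and their quotients \cite{T}, and the primeness criterion of \cite{ABR}. A textbook account is in \cite[Section 4.1]{AAS}, and groupoid approaches to primeness and to the ideal lattice are in \cite{S,RH}. For primitivity, Abrams, Bell and Rangaswamy \cite[Section 2]{ABR} pointed out errors in two propositions on which the original proof depends. They gave a new proof using the Cuntz--Krieger uniqueness theorem, a unitization, and a primitivity criterion of Formanek.

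We work inside $L_K(E)$ throughout and describe all the ideals, prime or not, that omit exactly the vertices of a given maximal tail. This takes two steps. One expansion of the vertices removes all ghost edges from an element, and one explicit path then isolates its coefficients; hence such an ideal is determined by the polynomials in a single cycle that it contains. One module shows that every proper ideal of $K[x,x^{-1}]$ arises in this way. Primeness, gradedness and primitivity can then be read off. We need no quotient graph, no uniqueness theorem, no classification of graded ideals, and no basis of the algebra.

The contribution is this route, not the statements, and several of its ingredients have precedents. Proposition \ref{generators} is the row-finite case of \cite[Theorem 4]{R2}, which was deduced there from \cite{T} and from the generator theorem of \cite{C,ABCR}; Proposition \ref{fibre} also follows from \cite[Theorem 2.8.10]{AAS}. The expansion in Lemma \ref{ghost} is standard for graph C*-algebras \cite{BPRS}, and Lemma \ref{separate} is a local, explicit form of the aperiodicity property in \cite[Lemma 4.4]{LS}. The module in Proposition \ref{existence} is of the kind used in \cite{G,KO}, twisted along a cycle as in \cite{Ch,AR}. The use of the corner at a cycle follows \cite{APS,R1}, and the decreasing idempotents of Section 4 come from \cite{ABR}. Everything we use is proved below.

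Section 1 fixes the notation. Section 2 carries out the two steps just described. The prime spectrum is computed in Section 3 (Theorem \ref{main}), and primitivity is treated in Section 4 (Theorem \ref{primitive}).

\section{Preliminaries}

Throughout, $K$ is a field and $E=(E^0,E^1,r,s)$ is a nonempty \emph{row-finite} graph: each vertex emits finitely many edges. Countability is not required. A \emph{sink} emits no edges. A \emph{path} is either a vertex, of length $0$, or a sequence of edges $\alpha=e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$, of length $|\alpha|=n$, source $s(e_1)$ and range $r(e_n)$. We write $v\ge w$ if some path has source $v$ and range $w$. We write $\alpha\preceq\beta$, and call $\alpha$ a \emph{prefix} of $\beta$, if $\beta=\alpha\alpha'$ for a path $\alpha'$. Two paths are \emph{incomparable} if neither is a prefix of the other.

A path $e_1\cdots e_n$ with $n\geq 1$ whose source and range both equal $v$ is a \emph{closed path based at} $v$. It is a \emph{cycle} if the vertices $s(e_i)$ are distinct. A shortest closed path based at $v$ is always a cycle. An \emph{exit} is an edge $e$ such that $s(e)=s(e_i)$ and $e\ne e_i$ for some $i$. \emph{Condition} (L) says that every cycle has an exit.

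The \emph{Leavitt path algebra} $L=L_K(E)$ is the $K$-algebra with generators $v\in E^0$ and $e,e^*$ for $e\in E^1$, subject to the vertices being orthogonal idempotents and to
\begin{enumerate}
\item[(E)] $e=s(e)\,e\,r(e)$ and $e^*=r(e)\,e^*s(e)$;
\item[(CK1)] $e^*e'=\delta_{e,e'}\,r(e)$;
\item[(CK2)] $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink.
\end{enumerate}
The relations are homogeneous for $\deg v=0$, $\deg e=1$, $\deg e^*=-1$, so $L$ is $\mathbb Z$-graded. They are also preserved by the $K$-linear anti-automorphism $*$ that fixes the vertices and exchanges $e$ and $e^*$. For paths $\alpha$ and $\beta$, (CK1) gives
\begin{equation}\label{product}
\alpha^*\beta=\begin{cases}\nu&\text{if }\beta=\alpha\nu,\\ \nu^*&\text{if }\alpha=\beta\nu,\\ 0&\text{if $\alpha$ and $\beta$ are incomparable.}\end{cases}
\end{equation}
Hence $L$ is spanned by the monomials $\alpha\beta^*$ with $r(\alpha)=r(\beta)$.

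Ideals are two-sided. Finite sums of distinct vertices are local units for $L$, so ideals are $K$-subspaces, and a proper ideal $P$ is prime if and only if $aLb\subseteq P$ implies $a\in P$ or $b\in P$.

\begin{definitions}
A nonempty set $M\subseteq E^0$ is a \emph{maximal tail} if:
\begin{enumerate}
\item[(MT1)] $v\ge w$ and $w\in M$ imply $v\in M$;
\item[(MT2)] each $v\in M$ that is not a sink emits an edge with range in $M$;
\item[(MT3)] any $v,w\in M$ satisfy $v\ge y$ and $w\ge y$ for some $y\in M$.
\end{enumerate}
If $M$ satisfies (MT1), we call a cycle \emph{terminal in} $M$ when it is based at a vertex of $M$ and has no exit with range in $M$. The set $\M(E)$ of maximal tails splits into the set $\M_\tau(E)$ of those having a terminal cycle and the set $\M_\gamma(E)$ of the others.
\end{definitions}

This agrees with the definition by closed paths in \cite{APS}, because a closed path in $M$ with no exit in $M$ is a power of a terminal cycle.

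Let $c$ be a cycle based at $v$. We put $c^0=v$ and, for $f\in K[x,x^{-1}]$, define $f(c)\in vLv$ by substituting $c^n$ for $x^n$ and $(c^*)^n$ for $x^{-n}$. Suppose that $c$ is terminal in $M$. By (MT1), a path with range in $M$ has all its vertices in $M$, so it cannot use an exit of $c$. Therefore
\begin{equation}\label{follow}
\text{every path from $v$ into $M$ is $c^n\rho$, with $n\ge0$, $\rho\preceq c$, $\rho\neq c$.}
\end{equation}
In particular, the closed paths based at $v$ are the positive powers of $c$.

\section{Ideals and the vertices they omit}

In this section we find generators for an arbitrary ideal (Proposition \ref{generators}) and construct ideals with prescribed vertices and polynomials (Proposition \ref{existence}).

\begin{notation}
For an ideal $I$ of $L$, let $M(I)=\{v\in E^0\mid v\notin I\}$.
\end{notation}

\begin{lemma}\label{support}
The set $M(I)$ satisfies {\rm (MT1)} and {\rm (MT2)}. If $I$ is prime, then $M(I)$ is a maximal tail.
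\end{lemma}

\begin{proof}
If $\mu$ is a path from $v$ to $w$, then $w=\mu^*v\mu$, which gives (MT1). The relation $v=\sum_{s(e)=v}e\,r(e)\,e^*$ gives (MT2). Let $I$ be prime. Since $I\neq L$, the set $M(I)$ is nonempty. For $v,w\in M(I)$ we have $vLw\not\subseteq I$, so some monomial $\alpha\beta^*$ with $s(\alpha)=v$ and $s(\beta)=w$ lies outside $I$. Then $y=r(\alpha)=r(\beta)$ lies outside $I$, and (MT3) holds.
\end{proof}

\begin{lemma}\label{ghost}
Every $a\in L$ is a finite sum $\sum_\mu(a\mu)\mu^*$, where each $\mu$ is a path and $a\mu$ is a linear combination of paths with range $r(\mu)$.
\end{lemma}

\begin{proof}
Write $a=\sum_i k_i\alpha_i\beta_i^*$ and take $n\ge\max_i|\beta_i|$. Iterating (CK2) expresses a vertex $u$ as the finite sum of the elements $\mu\mu^*$, where $\mu$ runs over the paths from $u$ that have length $n$, or are shorter and end at a sink. Doing this for each of the distinct vertices among the $s(\beta_i)$ gives $a=\sum_\mu a\mu\mu^*$. No such $\mu$ is a proper prefix of a $\beta_i$. By (\ref{product}), each $\alpha_i\beta_i^*\mu$ is therefore zero or a path with range $r(\mu)$.
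\end{proof}

\begin{lemma}\label{separate}
Let $M$ satisfy {\rm (MT1)}, and let $w\in M$ be the base of no terminal cycle. If $\alpha_1,\dots,\alpha_m$ are distinct paths with range $w$, there is a path $\gamma$ from $w$ into $M$ such that $\alpha_1\gamma,\dots,\alpha_m\gamma$ are pairwise incomparable.
\end{lemma}

\begin{proof}
If no closed path is based at $w$, take $\gamma=w$. Otherwise choose a cycle $c$ based at $w$. It has an exit with range in $M$. Let $\delta$ follow $c$ from $w$ to the source of that exit and then take it, so that $|\delta|\le|c|$ and $\delta\not\preceq c$. Put
$$\gamma=c^N\delta,\qquad N=\max_i|\alpha_i|.$$
Suppose that $\alpha_i\gamma\preceq\alpha_j\gamma$ with $i\ne j$. Then $\alpha_j=\alpha_i\beta$ for a closed path $\beta$ based at $w$, and $\gamma\preceq\beta\gamma$. Since $|\beta|\le N$, it follows that $\beta\preceq c^N$. As $\beta$ ends at $w$ and $c$ is a cycle, $\beta=c^k$ for some $k\ge1$. Now $c^N\delta\preceq c^{N+k}\delta$ forces $\delta\preceq c$, a contradiction.
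\end{proof}

\begin{proposition}\label{generators}
An ideal $I$ is generated by the vertices it contains together with the elements $f(c)$ it contains, where $f\in K[x]$ and $c$ is terminal in $M(I)$.
\end{proposition}

\begin{proof}
Let $J\subseteq I$ be the ideal with these generators. By Lemma \ref{ghost}, it suffices to show that $J$ contains each $b=\sum_i k_i\alpha_i\in I$ in which the $\alpha_i$ are distinct paths with a common range $w$. If $w\in I$, then $b=bw\in J$. So let $w\in M(I)$.

Suppose that no terminal cycle is based at $w$, and take $\gamma$ from Lemma \ref{separate}. By (\ref{product}),
$$k_i\,r(\gamma)=(\alpha_i\gamma)^*\,b\,\gamma\in I .$$
Since $r(\gamma)\notin I$, every $k_i$ is zero, and $b=0$.

Suppose instead that a terminal cycle $c$ is based at $w$. Cut each $\alpha_i$ at its first visit to $w$. By (\ref{follow}) the remaining part is a power of $c$, so $b=\sum_\lambda\lambda f_\lambda(c)$, where $f_\lambda\in K[x]$ and the distinct paths $\lambda$ meet $w$ only at their end. These paths are pairwise incomparable. Hence $f_\lambda(c)=\lambda^*b\in I$ for each $\lambda$, and $b\in J$.
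\end{proof}

\begin{lemma}\label{corner}
Let $I$ be an ideal and let $c$ be a terminal cycle in $M(I)$, based at $v$. Then $f\mapsto f(c)+I$ is a surjective homomorphism from $K[x,x^{-1}]$ onto the corner $v(L/I)v$. In particular, its kernel
$$\fa_c(I)=\{f\in K[x,x^{-1}]\mid f(c)\in I\}$$
is a proper ideal.
\end{lemma}

\begin{proof}
Every exit of $c$ has its range in $I$, and so belongs to $I$. Thus (CK2) gives $ee^*\equiv s(e)$ modulo $I$ for each edge $e$ of $c$, and hence $\rho\rho^*\equiv v$ for all $\rho\preceq c$. So $cc^*\equiv v=c^*c$, and the map is a homomorphism. It is nonzero because $v\notin I$. Consider a monomial $\alpha\beta^*\notin I$ with $s(\alpha)=s(\beta)=v$. The common range of $\alpha$ and $\beta$ lies in $M(I)$, so by (\ref{follow}) we have $\alpha=c^m\rho$ and $\beta=c^n\rho$ with the same $\rho$. Then $\alpha\beta^*\equiv c^m(c^*)^n$, which proves surjectivity.
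\end{proof}

\begin{proposition}\label{existence}
Let $M\subseteq E^0$ satisfy {\rm (MT1)} and {\rm (MT2)}.
\begin{enumerate}[{\rm (i)}]
\item There is an ideal $I$ with $M(I)=M$.
\item If $c$ is terminal in $M$ and $\fa$ is a proper ideal of $K[x,x^{-1}]$, then $I$ can be chosen with $\fa_c(I)=\fa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a countably infinite direct sum of copies of $K$ in case (i), and of $K[x,x^{-1}]/\fa$ in case (ii). Put $V_u=W$ for $u\in M$ and $V_u=0$ for the other vertices. For each $u$ that is not a sink, choose a $K$-linear isomorphism
$$\theta_u:\bigoplus_{s(e)=u}V_{r(e)}\longrightarrow V_u .$$
This is possible: if $u\notin M$ both sides vanish by (MT1), and if $u\in M$ the left side is $W^m\cong W$ for some finite $m\geq1$ by (MT2).

On $V=\bigoplus_u V_u$, let a vertex $u$ act as the projection onto $V_u$. Let $e:V_{r(e)}\to V_{s(e)}$ and $e^*:V_{s(e)}\to V_{r(e)}$ be the $e$-components of $\theta_{s(e)}$ and $\theta_{s(e)}^{-1}$, extended by zero on the other summands of $V$. The vertices are then orthogonal idempotents and (E) holds. Relation (CK1) is immediate for edges with different sources, and otherwise says that $\theta_u^{-1}\theta_u=1$. Relation (CK2) says that $\theta_u\theta_u^{-1}=1$. So $V$ is a left $L$-module, and $I=\Ann V$ satisfies $M(I)=M$.

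In case (ii), each vertex $u$ of $c$ emits exactly one edge into $M$, so $\theta_u$ is an automorphism of $W$. Choose it to be multiplication by $x$ at the base $v$ of $c$, and the identity at the other vertices of $c$. Then $f(c)$ acts as multiplication by $f$ on $V_v=W$ and as zero elsewhere. Hence $\fa_c(I)=\fa$.
\end{proof}

Taking $M=E^0$ shows that no vertex is zero in $L$, that is, $M(0)=E^0$.

\section{The prime spectrum}

We now specialize to maximal tails, where a single cycle suffices.

\begin{lemma}\label{onecycle}
Let $c$ be a terminal cycle in a maximal tail $M$, based at $v$.
\begin{enumerate}[{\rm (i)}]
\item $w\ge v$ for every $w\in M$.
\item If $d$ is also terminal in $M$ and $f\in K[x]$, then $f(c)$ and $f(d)$ generate the same ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Take $y\in M$ with $v\ge y$ and $w\ge y$. By (\ref{follow}), $y$ lies on $c$, so $y\ge v$.

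(ii). By (i) applied to $d$ we have $v\geq s(d)$, so $s(d)$ lies on $c$. Write $c=\rho\sigma$ with $r(\rho)=s(d)$. The cycle $\sigma\rho$ is a power of $d$ by (\ref{follow}), so it equals $d$. Thus $f(d)=\rho^*f(c)\rho$ and $f(c)=\sigma^*f(d)\sigma$.
\end{proof}

\begin{notation}
For $M\in\M_\tau(E)$, fix a terminal cycle $c$ with base $v$ and put $R_M=K[x,x^{-1}]$. For $M\in\M_\gamma(E)$, put $R_M=K$. Given a proper ideal $\fa$ of $R_M$, let $I(M,\fa)$ be the ideal of $L$ generated by $E^0\setminus M$ and, when $M\in\M_\tau(E)$, by the elements $f(c)$ with $f\in\fa$. Given an ideal $I$ with $M(I)=M$, let $\fa(I)=\fa_c(I)$ if $M\in\M_\tau(E)$, and $\fa(I)=0$ otherwise.
\end{notation}

\begin{proposition}\label{fibre}
Let $M$ be a maximal tail. The maps $\fa\mapsto I(M,\fa)$ and $I\mapsto\fa(I)$ are mutually inverse, inclusion-preserving bijections between the proper ideals of $R_M$ and the ideals $I$ of $L$ with $M(I)=M$.
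\end{proposition}

\begin{proof}
If $M(I)=M$, then $I=I(M,\fa(I))$ by Proposition \ref{generators} and Lemma \ref{onecycle}(ii). By Proposition \ref{existence}, every proper ideal of $R_M$ equals $\fa(I)$ for some such $I$. Both maps preserve inclusions by their definitions.
\end{proof}

\begin{proposition}\label{prime}
Let $M$ be a maximal tail, $\fp$ a proper ideal of $R_M$, and $P=I(M,\fp)$.
\begin{enumerate}[{\rm (i)}]
\item $P$ is prime if and only if $\fp$ is prime.
\item $P$ is graded if and only if $\fp=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Suppose that $\fp$ is prime. Since $P\neq L$, it suffices to show that $AB\not\subseteq P$ for ideals $A,B$ properly containing $P$.

If $M\in\M_\gamma(E)$, Proposition \ref{fibre} shows that each of $A$ and $B$ contains a vertex of $M$. By (MT3) and Lemma \ref{support} they contain a common vertex $y\in M$, and $y=y^2\in AB\setminus P$.

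If $M\in\M_\tau(E)$, then $A$ contains some $f(c)$ with $f\notin\fp$. This follows from Proposition \ref{fibre} when $M(A)=M$. Otherwise $A$ contains a vertex of $M$, hence contains $v$ by Lemma \ref{onecycle}(i), and we take $f=1$. Likewise $B$ contains some $g(c)$ with $g\notin\fp$. Since $fg\notin\fp$, Lemma \ref{corner} gives $f(c)g(c)\in AB\setminus P$.

Conversely, let $P$ be prime. If $R_M=K$ there is nothing to prove. Otherwise let $fg\in\fp$. By Lemma \ref{corner}, each element of $f(c)Lg(c)=f(c)\,vLv\,g(c)$ is congruent modulo $P$ to $(fhg)(c)$ for some $h\in R_M$, and so lies in $P$. Hence $f\in\fp$ or $g\in\fp$.

(ii). The ideal $I(M,0)$ is generated by vertices, so it is graded. If $0\ne f\in\fp$, the terms of $f(c)$ have distinct degrees. Were $P$ graded, it would contain each of them, and $\fp$ would contain a unit $x^n$.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be a row-finite graph and $K$ a field. The assignments $M\mapsto I(M,0)$ and $(M,\fp)\mapsto I(M,\fp)$ define a bijection
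$$\M(E)\sqcup\big(\M_\tau(E)\times\Spec(K[x,x^{-1}])^*\big)\longrightarrow\Spec(L_K(E)).$$
The first set corresponds to the graded prime ideals, and the second to the nongraded ones.
\end{theorem}

\begin{proof}
For a prime ideal $P$, the set $M(P)$ is a maximal tail by Lemma \ref{support}. By Propositions \ref{fibre} and \ref{prime}, the prime ideals $P$ with $M(P)=M$ correspond bijectively to the prime ideals $\fp$ of $R_M$, and $P$ is graded exactly when $\fp=0$. The zero ideal is prime in each $R_M$, and it is the only prime ideal when $M\in\M_\gamma(E)$.
\end{proof}

\begin{corollary}\label{primering}
$L_K(E)$ is prime if and only if $E^0$ satisfies {\rm (MT3)}.
\end{corollary}

\begin{proof}
The set $E^0=M(0)$ always satisfies (MT1) and (MT2). If $0$ is prime, it satisfies (MT3) by Lemma \ref{support}. If it satisfies (MT3), then $0=I(E^0,0)$ is prime by Theorem \ref{main}.
\end{proof}

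\section{Primitive ideals and primitive algebras}

Recall that an ideal is \emph{left primitive} if it is the annihilator of a simple left module, and that such an ideal is prime. The same parametrization identifies these ideals; compare \cite[Section 4]{R1}.

\begin{proposition}\label{primideal}
Let $M$ be a maximal tail and $\fp$ a proper ideal of $R_M$. Then $P=I(M,\fp)$ is left primitive if and only if $\fp$ is maximal.
\end{proposition}

\begin{proof}
Let $P=\Ann S$ with $S$ simple. We may assume that $M\in\M_\tau(E)$. Then $vS\neq0$, and $vS$ is a faithful module over $v(L/P)v\cong R_M/\fp$. It is simple, because $vLvz=vLz=vS$ for $0\ne z\in vS$. A commutative ring with a faithful simple module is a field, so $\fp$ is maximal.

Conversely, let $\fp$ be maximal and fix $u\in M$. By row-finiteness, the vertices $w\in M$ with $u\ge w$ can be listed as $w_1,w_2,\dots$, possibly with repetitions. Using (MT3), choose successively paths $\mu_1\preceq\mu_2\preceq\cdots$ from $u$ into $M$ with $w_n\ge r(\mu_n)$. By (MT3) again, every $w\in M$ satisfies $w\geq w_n\ge r(\mu_n)$ for some $n$.

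Put $p_n=\mu_n\mu_n^*$. Then $p_n\notin P$, since $\mu_n^*p_n\mu_n=r(\mu_n)$, and $(u-p_m)p_n=0$ for $m\le n$. The submodule
$$N=Pu+\sum_{n\geq 1}L(u-p_n)$$
of $Lu$ does not contain $u$: otherwise right multiplication by $p_n$, for large $n$, would give $p_n\in P$. As $Lu$ is generated by $u$, Zorn's lemma provides a maximal submodule $N'$ of $Lu$ containing $N$.

Let $Q$ be the annihilator of the simple module $Lu/N'$. Then $P\subseteq Q$. Each $p_n$ fixes $u+N'\neq0$, so $p_n\notin Q$ and hence $r(\mu_n)\notin Q$. By Lemma \ref{support}, $Q$ contains no vertex of $M$. Thus $M(Q)=M$ and $\fa(Q)\supseteq\fp$. Maximality of $\fp$ and Proposition \ref{fibre} give $Q=P$.
\end{proof}

\begin{theorem}\label{primitive}
For a row-finite graph $E$ and a field $K$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $L_K(E)$ is left primitive.
\item $L_K(E)$ is right primitive.
\item $E$ satisfies Condition {\rm (L)} and $E^0$ satisfies {\rm (MT3)}.
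\item Any two nonzero ideals of $L_K(E)$ contain a common vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
The anti-automorphism $*$ gives (i) $\Leftrightarrow$ (ii). Each of (i) and (iv) implies that $L$ is prime; for (iv), a common vertex $y$ of $I$ and $J$ gives $0\ne y=y^2\in IJ$. By Corollary \ref{primering}, we may therefore assume that $M=E^0$ is a maximal tail. Then $0=I(M,0)$, and (iii) says that $R_M$ is a field.

By Proposition \ref{primideal}, (i) also says that $R_M$ is a field. By (MT3) and Lemma \ref{support}, (iv) holds if and only if every nonzero ideal contains a vertex, that is, if and only if $0$ is the only ideal $I$ with $M(I)=M$. By Proposition \ref{fibre}, this again says that $R_M$ is a field.
\end{proof}

\begin{example}
Let $E$ consist of a loop $c$ at $v$ and an edge from $v$ to a sink $w$. The maximal tails are $\{v,w\}\in\M_\gamma(E)$ and $\{v\}\in\M_\tau(E)$. The prime ideals are thus $0$, the ideal $\langle w\rangle$, and the ideals $\langle w,f(c)\rangle$ with $f$ irreducible in $K[x,x^{-1}]$. The first two are the graded ones, and all except $\langle w\rangle$ are left primitive.
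\end{example}

\end{document}
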